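\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\ltwo}{L^2(\mathbb{R}^d)}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\tPsi}{\tilde\Psi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Freq}{Freq}

\begin{document}

\title{Compact support forces arithmetic dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 42C15}
\keywords{wavelet, tight frame, dual frame, compact support, real dilation, oversampling, refinable function}

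\begin{abstract}
We determine, in every dimension, which real expansive matrices admit compactly supported orthonormal wavelets, which admit compactly supported tight wavelet frames, and which admit compactly supported dual pairs of wavelet frames. We also show that every compactly supported tight wavelet frame comes from finitely many scaling functions and finite filters, and that none of its nonzero generators is infinitely differentiable.
\end{abstract}

\maketitle

\section{Introduction}

Wavelets of compact support connect function theory with signal processing. They give expansions in Hilbert space, and in the familiar examples the coefficients are computed by finite filters. In those examples one scales by an integer, or by an integer matrix. There are good reasons to want other scalings. In the analysis of sound an octave is often too coarse a step, and for images one may wish to combine scaling with an arbitrary rotation. For band-limited functions this causes no difficulty once redundancy is allowed, since every expansive matrix has a band-limited tight wavelet frame. In this paper we ask which scalings are compatible with compact support, and we give the complete answer for bases, for tight frames and for dual pairs of frames.

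Our method is operator theoretic, and it starts from an idea of Dutkay and Jorgensen \cite{DJ07}. They explained the oversampling theorem of Chui and Shi \cite{CS94} by splitting an oversampled wavelet frame into $p$ pieces. Each piece is the original system with every scale shifted, in a way that is coherent from one scale to the next. Each piece is again a frame with the original bounds, and the pieces become mutually orthogonal when they are placed in a $p$-fold direct sum.

We use the same two ingredients, coherent shifts and an orthogonal sum of shifted copies, to count dimensions. For a real dilation the finite group of shifts is replaced by a compact group. Compact support then provides the orthogonality: on $p$ distant cubes, the coarse-scale part of the frame operator is a direct sum of $p$ blocks, each belonging to a shifted system. The number of coarse wavelets that matter on these cubes grows only linearly in $p$, so a typical block has finite rank. Locally, therefore, the infinitely many coarse scales of a tight frame fit into a space of finite dimension. This is possible only for special dilations, and only for generators of limited smoothness.

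\section{Compactly supported frames on $\br^d$}

Let $M$ be a real $d\times d$ matrix which is {\it expansive}, i.e., all its eigenvalues have modulus greater than $1$. We write $B$ for its transpose and $b:=|\det M|$. On $\ltwo$ we have the unitary operators
$$Df(x):=b^{1/2}f(Mx),\qquad T_uf(x):=f(x-u),\quad(u\in\br^d).$$
A finite list $\Psi=(\psi_1,\dots,\psi_L)$ in $\ltwo$ generates the {\it affine system}
$$X(\Psi):=\{D^jT_k\psi_l\,|\,j\in\bz,\ k\in\bz^d,\ 1\le l\le L\}.$$
A family $\{e_i\}$ is {\it Bessel} if $\sum_i|\ip{f}{e_i}|^2\le c\|f\|^2$ for some $c>0$ and all $f$. It is a {\it tight frame} if equality holds for all $f$. We call $(\Psi,\tPsi)$ a {\it dual pair} if $X(\Psi)$ and $X(\tPsi)$ are Bessel and
\begin{equation}\label{eqdual}
\sum_{j\in\bz}Q_j=I,\qquad\text{where}\quad Q_jf:=\sum_{l,k}\ip{f}{D^jT_k\tpsi_l}D^jT_k\psi_l.
\end{equation}
Inner products are linear in the first variable, and series of operators converge strongly. After normalization, $X(\Psi)$ is a tight frame exactly when $(\Psi,\Psi)$ is a dual pair. A dual pair is {\it biorthogonal} if the two systems are biorthogonal to each other. This includes the orthonormal bases. A system or a pair is {\it compactly supported} if all its generators are. The number $L$ is arbitrary, and no regularity is assumed.

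For $M=2$, Daubechies constructed compactly supported orthonormal wavelets of every finite smoothness. She also asked about well-localized wavelets for other dilation factors \cite{Dau92}. For a rational factor that is not an integer, Auscher \cite{Aus92} constructed bases of Meyer type, and showed that the scaling function of a multiresolution cannot have compact support; see also \cite{BH09}. Irrational factors admit no well-localized orthonormal wavelets, by Chui and Shi \cite{CS00} and Bownik \cite{Bow03}. So for bases on the line the answer to our question is essentially known, under mild regularity. For matrices, the determination of the expansive dilations with well-localized wavelets is among the open problems in \cite{BR19}. We settle its compactly supported case.

Less is known about frames. Compactly supported tight frames of any finite smoothness exist for all integer dilations \cite{GR98}. They are usually built from refinable functions by extension principles \cite{RS97,CHS02}. Lemari\'e-Rieusset \cite{LR94} and Auscher \cite{Aus95} proved converse results for regular bases: these must come from a multiresolution. Han \cite{Han17} links homogeneous wavelets and framelets to a refinable structure, under a finiteness hypothesis on the coarse scales or else with countably many scaling functions. To our knowledge it was not known, even on the line, whether a compactly supported tight frame can have dilation $3/2$, or whether a dyadic one can be $C^\infty$. The classical proof that compactly supported wavelet bases are not $C^\infty$ \cite[Section 5.5]{Dau92} uses orthogonality between scales, and it does not apply to frames.

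\begin{definition}\label{def1}
A matrix is {\it rational} if its entries are rational. It is {\it arithmetic} if it is rational and its eigenvalues are algebraic integers.
\end{definition}

In these terms our main result says the following.

\medskip
\noindent{\em Compactly supported bases exist exactly when $M$ is arithmetic, tight frames exactly when a power of $M$ is arithmetic, and dual pairs exactly when a power of $M$ is rational.}
\medskip

Besides \cite{DJ07}, we borrow three ideas. The sum of the coarse scales is also the identity minus the sum of the fine scales. This observation is the basis of \cite{LR94,Aus95}, where the operator is a projection and its rank is its trace. The expansion of frame operators in almost periodic series comes from \cite{Lau02,HLW02}. The limit over large cubes in Lemma \ref{lemrank} is modelled on the usual approximation of von Neumann dimensions.

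\section{Statement of the results}

\begin{theorem}\label{th1}
Let $M$ be a real expansive $d\times d$ matrix.
\begin{enumerate}
\item[(i)] A compactly supported dual pair exists if and only if $M^r$ is rational for some $r\ge1$. In that case the generators can be chosen real and $C^\infty$, with $\tpsi_l=\pm\psi_l$ for each $l$.
\item[(ii)] A compactly supported tight frame $X(\Psi)$ exists if and only if $M^r$ is arithmetic for some $r\ge1$.
\item[(iii)] A compactly supported orthonormal basis $X(\Psi)$ exists if and only if $M$ is arithmetic. The same holds for compactly supported biorthogonal pairs.
\end{enumerate}
\end{theorem}

The second theorem describes the systems that occur in (ii) and (iii). Lattices always have full rank.

\begin{theorem}\label{th2}
Suppose that $X(\Psi)$ is a compactly supported tight frame, or that $\Psi$ belongs to a compactly supported biorthogonal pair. Let $r\ge1$ be the least integer such that $M^r$ is rational, and let
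\begin{equation}\label{eqU}
U:=\overline{\operatorname{span}}\,\{D^{-ri}T_k\psi_l\,|\,i\ge1,\ k\in\bz^d,\ 1\le l\le L\}.
\end{equation}
\begin{enumerate}
\item[(i)] There are a lattice $\Gamma\subset\bz^d$ with $M^r\Gamma\subset\Gamma$, and compactly supported functions $\varphi_1,\dots,\varphi_m$ whose $\Gamma$-translates have closed span $U$, such that every $\varphi_s$ and every $\psi_l$ is a finite linear combination of the functions
$$\varphi_{s'}(M^rx-\gamma),\qquad(1\le s'\le m,\ \gamma\in\Gamma).$$
If $M$ has integer entries, one can take $\Gamma=\bz^d$.
\item[(ii)] No nonzero $\psi_l$ is $C^\infty$.
\end{enumerate}
\end{theorem}

Part (ii) is sharp in two ways. Every finite order of smoothness occurs \cite{GR98}. And by Theorem \ref{th1}(i), $C^\infty$ generators become possible as soon as some terms of the expansion may carry a minus sign.

\section{Proof of Theorem \ref{th1}}

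We prove necessity first. Until the constructions at the end of this section, $(\Psi,\tPsi)$ is a compactly supported dual pair. With $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, put
$$q(\xi,\eta):=\sum_{l=1}^L\overline{\widehat{\tpsi_l}(\xi)}\,\widehat{\psi_l}(\eta).$$
Let $G$ be the countable group generated by the lattices $B^j\bz^d$, $j\in\bz$. Let $\mathcal D$ be the dense space of those $f$ for which $\hat f$ is bounded and has compact support in $\br^d\setminus\{0\}$. We say that a bounded operator $Y$ has the {\it coefficients} $y_\alpha\in L^\infty(\br^d)$, $\alpha\in G$, if
\begin{equation}\label{eqcoef}
\ip{Yf}{g}=\sum_{\alpha\in G}\int\hat f(\xi)\,\overline{\hat g(\xi+\alpha)}\,y_\alpha(\xi)\,d\xi,\qquad(f,g\in\mathcal D),
\end{equation}
with absolute convergence. Then $\tau_tY:=T_tYT_{-t}$ has the coefficients $e^{-2\pi i\alpha\cdot t}y_\alpha$. An absolutely convergent trigonometric series in $t$ determines its terms, so $Y$ determines the $y_\alpha$. We put $\Freq(Y):=\{\alpha\,|\,y_\alpha\ne0\}$.

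The first lemma is known \cite{CCMW02,HLW02,Lau02}. We recall the argument.

\begin{lemma}\label{lemcoef}
For $J\subset\bz$, the operator $\sum_{j\in J}Q_j$ has the coefficients
$$\sum_{j\in J,\ \alpha\in B^j\bz^d}q(B^{-j}\xi,B^{-j}(\xi+\alpha)),$$
and \eqref{eqcoef} converges absolutely as a sum over $j$ and $\alpha$. In particular,
\begin{equation}\label{eqt}
\sum_{j\in\bz,\ \alpha\in B^j\bz^d}q(B^{-j}\xi,B^{-j}(\xi+\alpha))=\delta_{\alpha,0}\quad\text{a.e.},\qquad(\alpha\in G).
\end{equation}
\end{lemma}

\begin{proof}
For a single $j$ this is Parseval's formula for Fourier series. Let $\psi$ be any of the $2L$ generators. Apply the Bessel inequality to finitely many scales and to functions whose spectrum has small diameter. This shows that $\sum_j|\hat\psi(B^{-j}\xi)|^2$ is essentially bounded, and hence so are the coefficients.

Let $F\not\ni0$ be a compact set containing the supports of $\hat f$ and $\hat g$. The set $F-F$ contains at most $C\max(1,b^{-j})$ points of $B^j\bz^d$. So absolute convergence follows from
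$$\sum_{j\ge0}\int_F|\hat\psi(B^{-j}\xi)|^2\,d\xi+\sum_{j<0}\int_{B^{-j}F}|\hat\psi(\eta)|^2\,d\eta<\infty.$$
The second sum is finite because the sets $B^{-j}F$ have bounded overlap. Finally, \eqref{eqt} follows from \eqref{eqdual} and the uniqueness of the coefficients.
\end{proof}

\begin{lemma}\label{lemrat}
Some power $M^r$, $r\ge1$, is rational.
\end{lemma}

\begin{proof}
The function $q(\xi,\xi)$ is the Fourier transform of an integrable function of compact support. It is not zero, by \eqref{eqt} with $\alpha=0$. So a nonzero multiple $g$ of it is entire and satisfies $|g(\zeta)|\le e^{\sigma|\operatorname{Im}\zeta|}$ for some $\sigma$. We will contradict the classical bound
\begin{equation}\label{eqlog}
\int_{\br^d}\frac{\log(1/|g(\xi)|)}{(1+|\xi|)^{d+1}}\,d\xi<\infty.
\end{equation}
To verify \eqref{eqlog}, choose $\xi_0\in\br^d$ and $\epsilon>0$ such that $|g(\xi_0+i\epsilon\omega)|$ is bounded below over all unit vectors $\omega$. The Poisson inequality in the upper half-plane gives
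$$\log|g(\xi_0+i\epsilon\omega)|\le\sigma\epsilon+\frac1\pi\int_\br\frac{\epsilon\log|g(\xi_0+t\omega)|}{t^2+\epsilon^2}\,dt,$$
and it remains to integrate over $\omega$.

Suppose that no power of $M$ is rational. Then for each $j\ne0$ the group $\bz^d\cap B^j\bz^d$ spans a proper subspace $E_j$ of $\br^d$. A proper subspace contains at most $(2N+1)^{d-1}$ points of $\{0,\dots,2N\}^d$. So this grid contains a vector $v$ outside all the $E_j$ with $0<|j|\le N$.

Let $s$ be an integer with $0<|s|\le L$. Then $sv\notin B^j\bz^d$ for $0<|j|\le N$. If $N$ is large, the same is true for all $j>N$, since $|sv|\le CN$ while the shortest nonzero vector of $B^j\bz^d$ grows exponentially with $j$. Thus \eqref{eqt} with $\alpha=sv$ involves only $j=0$ and scales $j<-N$. By the Cauchy--Schwarz inequality,
$$\int|q(\xi,\xi+sv)|\,d\xi\le C\sum_{j<-N}b^j\le C'b^{-N}.$$

The matrix $\big(q(\xi+sv,\xi+s'v)\big)_{0\le s,s'\le L}$ has bounded entries and rank at most $L$. Its determinant is zero, and every term of the determinant except the diagonal product contains an off-diagonal entry. Hence
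$$\int\prod_{s=0}^L|g(\xi+sv)|\,d\xi\le Cb^{-N}.$$
By Jensen's inequality, the mean of $\sum_s\log(1/|g(\xi+sv)|)$ over the ball $|\xi|\le N$ is at least $cN$ for large $N$, with $c>0$. Therefore
$$\int_{|\xi|\le CN}\log(1/|g(\xi)|)\,d\xi\ge c'N^{d+1}.$$
But \eqref{eqlog} and dominated convergence show that the left side is $o(N^{d+1})$.
\end{proof}

This proves necessity in (i). We now introduce the shifted systems. Let $\widehat G$ be the compact dual of the discrete group $G$, with its Haar probability measure. For $\chi\in\widehat G$ and $j\in\bz$ there is a vector $\theta_j=\theta_j(\chi)$, unique modulo $M^{-j}\bz^d$, such that
$$\chi(\alpha)=e^{-2\pi i\alpha\cdot\theta_j},\qquad(\alpha\in B^j\bz^d).$$
Characters of a subgroup extend to $G$, so $\theta_j(\chi)$ is uniformly distributed in $\br^d/M^{-j}\bz^d$. Put
$$X^\chi(\Psi):=\{T_{\theta_j}D^jT_k\psi_l\,|\,j\in\bz,\ k\in\bz^d,\ 1\le l\le L\},\qquad Q_j^\chi:=\tau_{\theta_j}Q_j.$$
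For an integer matrix, the pieces of the oversampled system in \cite{DJ07} are of this form, with $\chi$ of finite order.

\begin{lemma}\label{lemshift}
The systems $X^\chi(\Psi)$ and $X^\chi(\tPsi)$ satisfy the same Bessel bounds as $X(\Psi)$ and $X(\tPsi)$, and they are biorthogonal if the latter are. The coefficients of $\sum_{j\in J}Q_j^\chi$ are those of $\sum_{j\in J}Q_j$ multiplied by $\chi(\alpha)$. This operator is weakly continuous in $\chi$, and $\sum_{j\in\bz}Q^\chi_j=I$.
\end{lemma}

\begin{proof}
By Kronecker's theorem there are $t_n\in\br^d$ with $e^{-2\pi i\alpha\cdot t_n}\to\chi(\alpha)$ for all $\alpha\in G$. Then $t_n\to\theta_j$ modulo $M^{-j}\bz^d$, for each $j$. So any finite part of the two shifted systems is a norm limit of translates by $t_n$ of finite parts of the original systems. This gives the first assertion. The others follow from Lemma \ref{lemcoef}, the uniform Bessel bounds and the density of $\mathcal D$.
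\end{proof}

We write $1_\Omega$ for multiplication by the indicator function of $\Omega$. An operator $Y$ is {\it locally finite} if $1_\Omega Y$ has finite rank for every bounded measurable set $\Omega$. The next lemma is the main step.

\begin{lemma}\label{lemrank}
For almost every $\chi$, the operator $K^\chi:=\sum_{j<0}Q_j^\chi$ is locally finite.
\end{lemma}

\begin{proof}
We have $K^\chi=I-\sum_{j\ge0}Q_j^\chi$, and the matrices $M^{-j}$, $j\ge0$, are bounded. So there is an $R$, independent of $\chi$, such that
\begin{equation}\label{eqlocal}
\ip{K^\chi f}{g}=0\quad\text{if the supports of $f$ and $g$ are more than $R$ apart.}
\end{equation}

Let $\Omega=[-\rho,\rho]^d$ and $h:=2\rho+R+1$. Consider the $p=n^d$ cubes $\Omega+z$, $z\in h\{1,\dots,n\}^d$, and let $P$ be multiplication by the indicator function of their union. We identify the range of $P$ with the $p$-fold sum $L^2(\Omega)\oplus\dots\oplus L^2(\Omega)$. By \eqref{eqlocal},
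\begin{equation}\label{eqsum}
PK^\chi P\cong\bigoplus_z1_\Omega K^{\chi_z}1_\Omega,\qquad\chi_z(\alpha):=e^{2\pi i\alpha\cdot z}\chi(\alpha).
\end{equation}
Each map $\chi\mapsto\chi_z$ preserves Haar measure.

For $\sigma>0$ let $\nu_\sigma(Y)$ be the rank of the spectral projection of $|Y|$ for $(\sigma,\infty)$. This quantity is additive over direct sums, and it increases to $\rank Y$ as $\sigma\downarrow0$. It is lower semicontinuous in the weak operator topology, so the integrands below are measurable. If $\|\cdot\|_1$ denotes the trace norm, then restriction to the kernel of $Y_1$ gives
\begin{equation}\label{eqsing}
\nu_\sigma(Y_1+Y_2)\le\rank Y_1+\sigma^{-1}\|Y_2\|_1.
\end{equation}

We have two estimates for each scale. First, the $p$ cubes lie in one cube of side $nh$, and the lattice $M^{-j}\bz^d$ has density $b^j$. Counting the wavelets whose support meets this cube, we get for fixed $j$, uniformly in $\chi$,
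$$\rank PQ_j^\chi P\le Lb^jh^dp\,(1+o(1)),\qquad(n\to\infty).$$
Second,
$$\|PQ_j^\chi P\|_1\le\frac12\sum_{l,k}\Big(\|PT_{\theta_j}D^jT_k\psi_l\|^2+\|PT_{\theta_j}D^jT_k\tpsi_l\|^2\Big).$$
For every $x$, the mean over $\theta_j$ of $\sum_k|T_{\theta_j}D^jT_k\psi(x)|^2$ is $b^j\|\psi\|^2$. Therefore
$$\int\|PQ_j^\chi P\|_1\,d\chi\le Cb^j|\Omega|\,p.$$

In \eqref{eqsing} let $Y_1$ contain the scales $-N\le j<0$, and $Y_2$ the scales $j<-N$. Integrate over $\chi$, use \eqref{eqsum}, divide by $p$, and let $n\to\infty$. The result is
$$\int\nu_\sigma(1_\Omega K^\chi1_\Omega)\,d\chi\le\frac{Lh^d}{b-1}+\frac{C|\Omega|}{\sigma}\sum_{j<-N}b^j.$$
Now let $N\to\infty$, and then $\sigma\downarrow0$:
$$\int\rank(1_\Omega K^\chi1_\Omega)\,d\chi\le\frac{Lh^d}{b-1}.$$
So for almost every $\chi$ this rank is finite for all integers $\rho\geq1$. By \eqref{eqlocal}, $1_\Omega K^\chi=1_\Omega1_{\Omega'}K^\chi1_{\Omega'}$ for a larger cube $\Omega'$, and the lemma follows.
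\end{proof}

To return from almost every $\chi$ to the original system we need periodicity. The following lemma removes the frequencies at which incommensurable scales could interact.

\begin{lemma}\label{lemzero}
Let $Y$ be a locally finite operator with an expansion \eqref{eqcoef}. If $\Freq(Y)$ lies in a finite union $W_1\cup\dots\cup W_m$ of proper subspaces of $\br^d$, then $Y=0$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Take a unit vector $e\perp W_m$. For $s\in\br$, the operator $\tau_{se}Y-Y$ is locally finite and its frequencies lie in $W_1\cup\dots\cup W_{m-1}$. So it is zero. Thus $Y$ commutes with all $T_{se}$, and hence with the Fourier multipliers $\Pi_J$ with symbol $1_J(\xi\cdot e)$, where $J$ is an interval.

Suppose that $u=Yf\ne0$. Choose a ball $O\subset e^\perp$ such that $1_Zu\ne0$, where $Z=O+\br e$. (If $d=1$, then $Z=\br$.) The operators $\Pi_J$ commute with $1_Z$. There are infinitely many disjoint bounded intervals $J_n$ with $\Pi_{J_n}1_Zu\ne0$. The functions $u_n:=\Pi_{J_n}u=Y\Pi_{J_n}f$ are then nonzero and mutually orthogonal on $Z$.

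On almost every line parallel to $e$, the $u_n$ are band-limited, hence analytic. So a finite linear combination of them which vanishes on $O+[0,1]e$ vanishes on $Z$. The $u_n$ are therefore linearly independent on a bounded set, and $Y$ is not locally finite, a contradiction.
\end{proof}

From now on we assume that either $\tPsi=\Psi$ or the pair is biorthogonal. Let $r\ge1$ be the least integer for which $A:=M^r$ is rational, and put
$$K_0:=\sum_{i<0}Q_{ri},\qquad H_0:=\sum_{i\ge0}Q_{ri},\qquad K_0^\chi:=\sum_{i<0}Q_{ri}^\chi.$$
The extra assumption has the following consequence, for every $J\subset\bz$ and every $\chi$:
\begin{equation}\label{eqran}
\overline{\operatorname{ran}}\sum_{j\in J}Q_j^\chi=\overline{\operatorname{span}}\,\{T_{\theta_j}D^jT_k\psi_l\,|\,j\in J,\ k\in\bz^d,\ 1\le l\le L\}.
\end{equation}
Indeed, if $\tPsi=\Psi$, the operator is positive and its kernel is the orthogonal complement of these vectors. In the biorthogonal case the operator fixes each of them. In particular, the closure of the range of $K_0$ is the space $U$ of \eqref{eqU}.

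\begin{lemma}\label{lemper}
The operator $K_0$ is locally finite, and it commutes with the translations by a lattice $\Gamma_0\subset\bz^d$. If $M$ has integer entries, one can take $\Gamma_0=\bz^d$.
\end{lemma}

\begin{proof}
Let $G_\pm\subset\bq^d$ be the group generated by the lattices $B^{\pm ri}\bz^d$, $i\ge0$. We claim that $\Lambda:=G_+\cap G_-$ is a lattice. It contains $\bz^d$, so we have to bound its denominators.

Only the finitely many primes in the denominators of $B^r$ and $B^{-r}$ can occur. For such a prime $\ell$, split $\bq_\ell^d=E'\oplus E''$ into $B^r$-invariant subspaces, with eigenvalues of $\ell$-adic absolute value at most $1$ on $E'$ and greater than $1$ on $E''$. The nonnegative powers of $B^r$ are bounded on $E'$, and the nonpositive powers are bounded on $E''$. By the ultrametric inequality, $G_+$ has bounded projection to $E'$, and $G_-$ has bounded projection to $E''$. So $\Lambda$ is bounded in $\bq_\ell^d$, which proves the claim. Let $\Gamma_0\subset\bz^d$ be the dual lattice of $\Lambda$. If $M$ has integer entries, then $G_+=\Lambda=\Gamma_0=\bz^d$.

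For $0<s<r$ the matrix $B^s$ is not rational, so $\bq^d\cap B^s\bq^d$ spans a proper subspace $W_s$ of $\br^d$. Let $W$ be the union of these subspaces; it is empty if $r=1$. If $\alpha\in G_-\setminus(\Lambda\cup W)$, then $\alpha\ne0$, and $\alpha\in B^j\bz^d$ is possible only when $j$ is a negative multiple of $r$. So the coefficient of $K_0$ at $\alpha$ is the whole sum in \eqref{eqt}, which is zero. Since $\Freq(K_0)\subset G_-$, we get
$$\Freq(K_0^\chi)=\Freq(K_0)\subset\Lambda\cup W.$$

Fix $\chi$ such that $K^\chi$ is locally finite. By \eqref{eqran}, $K_0^\chi$ is locally finite too. For $\gamma\in\Gamma_0$, the operator $\tau_\gamma K_0^\chi-K_0^\chi$ is locally finite and its frequencies lie in $W$. By Lemma \ref{lemzero} it is zero. Hence $\Freq(K_0)\subset\Lambda$, and $K_0$ commutes with the translations by $\Gamma_0$.

Finally, on the lattice $\Lambda$ the character $\chi$ has the form $e^{-2\pi i\alpha\cdot t}$ for some $t\in\br^d$. So $K_0^\chi=\tau_tK_0$, and $K_0$ is locally finite.
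\end{proof}

By Lemma \ref{lemper}, $U$ is invariant under $\Gamma_0$, and there is an integer $m_0\ge1$ such that
\begin{equation}\label{eqdim}
\dim1_\Omega U\le m_0\quad\text{for every ball $\Omega$ of radius $2$.}
\end{equation}

\begin{lemma}\label{lemlat}
There is a lattice $\Gamma\subset\Gamma_0$ with $A\Gamma\subset\Gamma$.
\end{lemma}

\begin{proof}
Take a generator $\psi_l\ne0$ and $i\ge1$, and put $f:=D^{-ri}\psi_l$. Since $D^{-ri}T_k\psi_l=T_{A^ik}f$, we have $T_tf\in U$ for every $t$ in the group $\Gamma_i:=\Gamma_0+A^i\bz^d$.

Suppose that some $t\in\Gamma_i$ satisfies $0<|t|\le1/m_0$. Let $x_0$ minimize $x\cdot t$ on the essential support of $f$. The function $T_{st}f$ is nonzero on every neighborhood of $x_0+st$, while the functions $T_{s't}f$ with integers $s'>s$ vanish near this point. So $f,T_tf,\dots,T_{m_0t}f$ are linearly independent on the ball of radius $2$ about $x_0$. This contradicts \eqref{eqdim}.

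Thus distinct points of $\Gamma_i$ are more than $1/m_0$ apart, and the index of $\Gamma_0$ in $\Gamma_i$ is at most some $n_0$ independent of $i$. Then $n_0!\,A^i\bz^d\subset\Gamma_0$ for all $i\ge1$. Let $\Gamma$ be the group generated by these lattices.
\end{proof}

In a basis of $\Gamma$ the matrix $A$ has integer entries. So $M^r$ is arithmetic, and necessity in (ii) is proved.

For (iii), let the pair be biorthogonal and put $S:=K_0+H_0$. For $i\ge0$ and $\gamma\in\Gamma$ we have $A^i\gamma\in\bz^d$, so $Q_{ri}$ commutes with $T_\gamma$. Together with Lemma \ref{lemper}, this shows that $S$ commutes with the translations by $\Gamma$. It also commutes with $D^r$, and hence with the translations by the dense set $\bigcup_iA^{-i}\Gamma$. So $S$ is a Fourier multiplier. Now $S\psi_1=\psi_1$, and $\widehat{\psi_1}$ is a nonzero entire function, so $S=I$. If $r>1$, biorthogonality would give $SD\psi_1=0$. Therefore $r=1$, and $M$ is arithmetic.

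It remains to construct the systems. The first construction is the familiar Haar construction with several self-affine tiles; compare \cite{GM92,FW99}.

\begin{lemma}\label{lemhaar}
If $M$ is arithmetic, there is a compactly supported orthonormal basis $X(\Psi)$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $M$ has integer coefficients. So the lattice $\Delta:=\bz^d+M\bz^d+\dots+M^{d-1}\bz^d$ satisfies $M\Delta\subset\Delta$. Let $\mathcal R\ni0$ be a set of representatives of $\Delta/M\Delta$, and let
$$F:=\Big\{\sum_{i\ge1}M^{-i}a_i\,\Big|\,a_i\in\mathcal R\Big\}.$$
Then $F$ is compact and $MF=F+\mathcal R$. The closed set $F+\Delta$ contains every $M^{-i}\Delta$, so it is all of $\br^d$.

Partition $\br^d$ according to the value of the finite nonempty set $\{\lambda\in\Delta\,|\,x\in F+\lambda\}$. This partition $\mathcal P$ is $\Delta$-invariant, its cells are bounded, and there are finitely many of them modulo $\bz^d$. Each $F+\lambda$ is a union of sets $M^{-1}(F+\lambda')$, so $M^{-1}\mathcal P$ refines $\mathcal P$. We discard the null cells.

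Let $V_j$ consist of the $L^2$ functions which are constant on the cells of $M^{-j}\mathcal P$. These spaces increase. Their union is dense because the diameters of the cells tend to $0$ as $j\to\infty$. Their intersection is zero because the measures of the cells tend to infinity as $j\to-\infty$. For one cell in each $\bz^d$-orbit, choose an orthonormal basis of the finite-dimensional space of functions in $V_1$ which live on that cell and have integral zero. Let $\Psi$ list all these functions. Their integer translates form an orthonormal basis of $V_1\ominus V_0$, so $X(\Psi)$ is an orthonormal basis of $\ltwo$.
\end{proof}

The second construction uses an oversampled lattice and no refinable function. The way differences are moved between the two factors resembles the recovery of vanishing moments in \cite{CHS02}. Systems with $\tpsi_l=\pm\psi_l$ are called quasi-tight in \cite{DH20}.

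\begin{lemma}\label{lemsmooth}
If $M$ is rational, there is a dual pair of real functions in $C_c^\infty(\br^d)$ with $\tpsi_l=\pm\psi_l$.
\end{lemma}

\begin{proof}
Choose an integer $n\ge1$ such that $nM$ has integer entries, and put $\Delta:=n^{-1}\bz^d$. Both $\Delta$ and $M^{-1}\Delta$ contain $\bz^d$. Take $0\le\varphi\in C_c^\infty$ with $\sum_{\lambda\in\Delta}T_\lambda\varphi=1$, and define
$$P_0f:=n^d\sum_{\lambda\in\Delta}\ip{f}{T_\lambda\varphi}T_\lambda\varphi,\qquad P_j:=D^jP_0D^{-j}.$$
The kernel of $P_0$ is symmetric, nonnegative and bounded. It is supported within a bounded distance of the diagonal, and its integral in each variable is $1$. So $\|P_j\|\le1$. Testing on $C_c(\br^d)$ shows that $P_j\to I$ as $j\to\infty$ and $P_j\to0$ as $j\to-\infty$, strongly.

For real $u,v\in C_c^\infty$ let $[u,v]$ be the operator $f\mapsto\sum_{k\in\bz^d}\ip{f}{T_kv}T_ku$. Note that $[T_ku,v]=[u,T_{-k}v]$ for $k\in\bz^d$. Let $\mathcal J$ be the real span of the $[u,v]$ with $\int u=\int v=0$, and write $\equiv$ for equality modulo $\mathcal J$. We claim that $Q:=P_1-P_0$ belongs to $\mathcal J$.

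Splitting $\Delta$ and $M^{-1}\Delta$ into cosets of $\bz^d$, we get a finite sum $Q=\sum_i\epsilon_i[u_i,u_i]$ with $\epsilon_i=\pm1$. Put $a_i:=\int u_i$ and $u:=\sum_i\epsilon_ia_iu_i$. Both $P_0$ and $P_1$ fix the constant function, so $\sum_kT_ku=0$. In particular $\sum_i\epsilon_ia_i^2=\int u=0$. Take a real $\eta\in C_c^\infty$ with $\sum_{k\in\bz^d}T_k\eta=1$, so that $\int\eta=1$. Expanding $\sum_i\epsilon_i[u_i-a_i\eta,u_i-a_i\eta]\in\mathcal J$ gives
$$Q\equiv[u,\eta]+[\eta,u].$$
With $w_k:=\eta\,T_{-k}u$ we have the finite sum $u=\sum_k(T_k-I)w_k$. Put $\eta_k:=(T_{-k}-I)\eta$, which has integral zero, and $\beta_k:=\int w_k$. Then
\begin{align*}
[(T_k-I)w_k,\eta]+[\eta,(T_k-I)w_k]&=[w_k,\eta_k]+[\eta_k,w_k]\\
&\equiv\beta_k\big([\eta,\eta_k]+[\eta_k,\eta]\big)=-\beta_k[\eta_k,\eta_k]\equiv0.
\end{align*}
This proves the claim.

Since $Q$ is self-adjoint and $2[u,v]+2[v,u]=[u+v,u+v]-[u-v,u-v]$, we can write $Q=\sum_l[\psi_l,\tpsi_l]$ with $\tpsi_l=\pm\psi_l$ and $\int\psi_l=0$. Then $Q_j=P_{j+1}-P_j$, and the sum in \eqref{eqdual} telescopes to $I$. The systems are Bessel, because
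$$\sum_k|\ip{f}{D^jT_k\psi_l}|^2\le\Big(\sup_\zeta\sum_{k\in\bz^d}|\widehat{\psi_l}(\zeta+k)|\Big)\int|\hat f(\xi)|^2\,|\widehat{\psi_l}(B^{-j}\xi)|\,d\xi,
$$
and $\sum_j|\widehat{\psi_l}(B^{-j}\xi)|$ is bounded in view of $|\widehat{\psi_l}(\xi)|\le C\min(|\xi|,|\xi|^{-1})$.
\end{proof}

Lemma \ref{lemhaar} gives sufficiency in (iii). For (i) and (ii), apply Lemma \ref{lemsmooth} or Lemma \ref{lemhaar} to $M^r$. The affine system for $M$ is the union of the images of the system for $M^r$ under $I,D,\dots,D^{r-1}$. So it is enough to multiply the generators by $r^{-1/2}$. The proof of Theorem \ref{th1} is complete.

\section{Proof of Theorem \ref{th2}}

We keep the notation $A=M^r$, and we take $\Gamma$ from Lemma \ref{lemlat}. If $M$ has integer entries we take $\Gamma=\bz^d$, as Lemma \ref{lemper} allows. The space $U$ is invariant under $\Gamma$ and under $D^{-r}$, and its restrictions to bounded sets have finite dimension.

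(i) Let $U_c$ consist of the compactly supported elements of $U$. Translation makes it a module over the group ring $\mathbb C[\Gamma]$. This is a ring of Laurent polynomials, so it is Noetherian. Let $F$ be a bounded fundamental domain for $\Gamma$. Cutting functions along the translates of $F$ embeds $U_c$ in the free module $\mathbb C[\Gamma]\otimes1_FU$, which has finite rank. So $U_c$ has finitely many generators $\varphi_1,\dots,\varphi_m$. By \eqref{eqU}, $U_c$ is dense in $U$. The functions $D^{-r}\varphi_s$ and $D^{-r}\psi_l$ belong to $U_c$, so they are finite combinations of the $T_\gamma\varphi_{s'}$. Applying $D^r$ gives (i).

(ii) We adapt the known reason why refinable functions have limited smoothness; compare \cite{DL91}. Suppose that $\psi=\psi_l$ is $C^\infty$. The germs at $0$ of the elements of $U$ form a space $E$ of finite dimension. So the polynomials whose germs belong to $E$ have degree at most some $N$.

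Let $z\in A^{-i_0}\Gamma$ with $i_0\ge1$, and put $g(x):=\psi(z+x)$. Write $Vg:=g\circ A^{-1}$. For $i\ge i_0$ we have $A^iz\in\Gamma$, and so
$$V^ig=\psi\big(A^{-i}(\cdot+A^iz)\big)\in U.$$
The germs of these functions are linearly dependent, and $V$ is invertible on germs. Hence $\pi(V)g=0$ near $0$, for some polynomial $\pi$ with $\pi(0)\ne0$.

Choose a norm on $\br^d$ in which $A^{-1}$ has norm $\kappa<1$. Choose $n$ so that $\kappa^{n+1}$ is smaller than the modulus of every root of $\pi$. Let $h$ be $g$ minus its Taylor polynomial of degree $n$ at $0$. Since $V$ commutes with taking Taylor polynomials, $\pi(V)h=0$ on a small ball about $0$. For $x$ in this ball, the sequence $h(A^{-i}x)$, $i\ge0$, satisfies the linear recurrence with characteristic polynomial $\pi$, and it is $O(\kappa^{(n+1)i})$. By the choice of $n$ the sequence is identically zero. So $h(x)=0$.

Thus $g$ is a polynomial near $0$. The germ of $V^{i_0}g$ is a polynomial of the same degree and lies in $E$, so this degree is at most $N$. Consequently all derivatives of $\psi$ of order $N+1$ vanish at $z$. The points $z$ are dense, so $\psi$ is a polynomial. It has compact support, and therefore $\psi=0$. This completes the proof of Theorem \ref{th2}.

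\medskip
On the line the theorems take the following form.

\begin{corollary}
Let $a>1$ be a real dilation factor. Compactly supported orthonormal or biorthogonal wavelet bases exist if and only if $a$ is an integer. Compactly supported tight wavelet frames exist if and only if a positive integer power of $a$ is an integer, and they are never $C^\infty$. Compactly supported dual pairs exist if and only if a positive integer power of $a$ is rational, and they can then be chosen $C^\infty$.
\end{corollary}

So $\sqrt2$ has tight frames but no bases, $3/2$ has dual pairs but no tight frames, and the golden ratio has none of the three. In the plane, let $M$ be twice the rotation by an angle $\vartheta$. The same three cases occur for $\vartheta=2\pi/5$, for $\cos\vartheta=3/5$, and for transcendental $\cos\vartheta$.

\begin{remark}
A linear change of variables gives the corresponding results for any lattice of translations in place of $\bz^d$. Two restrictions remain. We have treated only expansive matrices. Also, compact support was used in an essential way in \eqref{eqlog} and \eqref{eqlocal}, so our theorems do not decide the problem in \cite{BR19} for wavelets that merely decay. The answer there is different, as Auscher's bases for the factor $3/2$ show.
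\end{remark}

\end{document}
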